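\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Ballistic RWRE with long-range correlations]
{Ballistic behavior of random walks in long-range correlated random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a random walk in a uniformly elliptic random environment on $\Z^d$, $d\ge2$, satisfying a polynomial ballisticity condition in one finite box, has a non-vanishing velocity and obeys a non-degenerate annealed invariance principle whenever the dependence in the environment decays like $|x|^{-\alpha}$ with $\alpha>1$. This includes environments driven by the Gaussian free field in $d\ge4$. The exponent is optimal: for every $\alpha<1$ there are Gaussian environments which satisfy the polynomial condition of every degree and have zero velocity.
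\end{abstract}

\maketitle

\section{Introduction}

Random walk in random environment is a basic model of transport in a disordered medium. One of its first questions is whether a walk which escapes to infinity does so with positive speed. For uniformly elliptic i.i.d.\ environments on $\Z^d$, $d\ge2$, this is now well understood. Sznitman \cite{Sz01,Sz02} obtained a non-vanishing velocity and a central limit theorem under his condition $(T')$. Berger, Drewitz and Ram\'\i rez \cite{BDR14} reduced $(T')$ to a polynomial estimate in a finite box, and the recent preprint \cite{OA26} derives a non-vanishing velocity from directional transience alone. These works rest on the regeneration times of \cite{SZ99}, which are lost when distant sites are correlated.

This article asks how much correlation ballistic behavior can tolerate. Guerra and Ram\'\i rez \cite{GR17} showed that a polynomial condition gives an asymptotic direction in cone mixing environments. They pointed out that it might not give a non-vanishing velocity, and proposed as a goal the proof of scaling limits without Kalikow's condition and without assumptions on regeneration times. We treat these questions for environments whose dependence decays as a power of the distance. We find that the critical exponent is $1$ in every dimension $d\ge2$. Above it, the polynomial condition gives both a non-vanishing velocity and Gaussian fluctuations. Below it, as shown in Section \ref{s:ex}, the velocity can vanish however large the bias and however weak the disorder.

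We write $|\cdot|$ for the Euclidean norm, $B(x,r)$ for the set of lattice points within distance $r$ of $x$, and $\mathcal E:=\{e\in\Z^d:|e|=1\}$. An \emph{environment} $\omega$ assigns to each $x\in\Z^d$ a probability vector $\omega(x)=(\omega(x,e))_{e\in\mathcal E}$. The \emph{quenched law} $P_{x,\omega}$ is the law of the Markov chain $(X_n)$ started at $x$ which jumps from $z$ to $z+e$ with probability $\omega(z,e)$. When $\omega$ has law $\PP$, the \emph{annealed law} is $P_x:=\PP\otimes P_{x,\omega}$. We denote by $T_U$ the exit time from $U\subset\Z^d$.

We make three assumptions. The first one is \emph{uniform ellipticity}, denoted by $(UE)$: there is a $\kappa>0$ such that $\omega(x,e)\ge\kappa$ for all $x$ and $e$.

The second one measures dependence, in the spirit of \cite{Wu05}. Let $W=(W_y)_{y\in\Z^d}$ be i.i.d.\ random vectors in a Euclidean space, with $\EE[\exp(|W_0|^2/C_0)]\le2$. Let $W^y$ be obtained from $W$ by replacing $W_y$ with an independent copy $W'_y$. A measurable function $f$ has \emph{influences at most} $(a_y)$ if for every $y$, almost surely,
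$$
|f(W)-f(W^y)|\le a_y|W_y-W_y'|.
$$
For $\alpha>0$ set
$$
q(y):=(1+|y|)^{-(d+\alpha)/2}.
$$
We say that the \emph{influence condition} $(I)_\alpha$ holds if $\omega(x)=\Phi((W_{x+y})_{y\in\Z^d})$ for a measurable $\Phi$ whose components have influences at most $C_0q$. For $\alpha<d$ the covariances of such an environment are $O(|x|^{-\alpha})$, and this order is attained in Section \ref{s:ex}. The class contains all i.i.d.\ environments. It also contains all Lipschitz functions of moving averages of $W$ with a kernel bounded by a multiple of $q$. The Gaussian free field corresponds to $\alpha=d-2$.

For the third assumption fix $l\in\mathbb S^{d-1}$, call $x\cdot l$ the \emph{level} of $x$, and set
$$
B_L:=\{x\in\Z^d:|x|<L^2,\ |x\cdot l|<L\},\qquad
\pi(L):=P_0[X_{T_{B_L}}\cdot l<L].
$$
The \emph{polynomial condition} $(P)_{M,L_0}|l$ holds if $\pi(L)\le L^{-M}$ for some $L\ge L_0$. This is a variant of the condition of \cite{BDR14}. For every $L_0$ it is implied by the condition $(P)_{M,c}|l$ of \cite{GR17}, whose boxes are contained in $B_L$ for large $L$. Our main result is the following.

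\begin{theorem}\label{main}
Let $d\ge2$, $l\in\mathbb S^{d-1}$ and $\alpha>1$. There exist $M=M(d)$ and $L_0=L_0(d,\kappa,C_0)$ such that, under $(UE)$, $(I)_\alpha$ and $(P)_{M,L_0}|l$, the following statements hold.
\begin{itemize}
\item[$(i)$] For every $\gamma<1$ and all large $L$, $\pi(L)\le\exp(-L^\gamma)$.
\item[$(ii)$] There is a deterministic $v\in\R^d$ with $v\cdot l>0$ such that $P_0$-a.s.
$$
\lim_{n\to\infty}\frac{X_n}{n}=v.
$$
Moreover, $E_0[\max_{j\le n}|X_j-jv|^p]\le C_pn^{p/2}$ for every $p\ge1$.
\item[$(iii)$] Under $P_0$, the process $(X_{\lfloor nt\rfloor}-ntv)/\sqrt n$, $t\ge0$, converges in law to a Brownian motion with a positive definite covariance matrix.
\end{itemize}
\end{theorem}

Part $(i)$ is a box form of $(T')$. Conversely, $(ii)$ implies the polynomial condition of every degree, so that condition is necessary and sufficient for $(ii)$. Theorem \ref{example} shows that $(ii)$ fails for every $\alpha<1$. The reason is that a trap of diameter $R$ holds the walk for a time exponential in $R$, while its probability can be about $\exp(-R^\alpha)$.

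Earlier results for dependent environments assume some form of uniform mixing. Comets and Zeitouni \cite{CZ04} proved a law of large numbers under cone mixing, a form of Kalikow's condition and a moment assumption on approximate regeneration times. Rassoul-Agha \cite{RA03} proved one under Kalikow's condition and Dobrushin--Shlosman mixing. The closest results to ours are those of Guerra \cite{G19} and of Guerra, Valle and Vares \cite{GVV}. They obtain a non-vanishing velocity and an invariance principle, under $(T)$ and under a polynomial condition respectively, for Markov fields which mix exponentially at a rate that is large in terms of $\kappa$. In Theorem \ref{main} the correlations need not be summable, and the environment need not be cone mixing at any rate. On the other hand, we do not claim that the Markov fields of \cite{G19,GVV} satisfy $(I)_\alpha$. Power-law correlations have long been studied in physics \cite{BG90}. A zero-velocity phase was observed numerically in \cite{MG10} for a planar random potential which corresponds to $\alpha=1$. We leave this endpoint open. We also do not prove a quenched invariance principle, nor that directional transience can replace the polynomial condition.

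The proof has two main steps, and neither uses regeneration times. The first is to show that the cost of a trap is superlinear in its depth. We follow Sznitman's strategy of escaping along one of many parallel lines \cite{Sz01,Sz02}. There the lines follow the asymptotic direction, which is not available to us at that stage. We obtain a suitable direction from a first passage problem for the hitting costs of Zerner \cite{Ze98}. The second step is to show that replacing the whole environment by an independent copy, when the walk reaches a \emph{uniformly chosen} level, hardly changes the annealed law. The replacement at a given level has a likelihood ratio of order one because $\sum_j j^{-\alpha}<\infty$, as in the square-summability criteria of Kakutani \cite{Ka48} and of Johansson and \"Oberg \cite{JO03}. Averaging over the level brings this ratio close to one. What results is a distributional recursion similar to that of Quicksort \cite{Ro91}, from which the limit theorems follow.

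Section \ref{s:ex} presents the Gaussian examples, and Section \ref{s:pre} collects concentration and decoupling estimates. Backtracking is controlled in Section \ref{s:back} and traps in Section \ref{s:trap}. The renewal at a random level is proved in Section \ref{s:cut}, and Theorem \ref{main} in Section \ref{s:final}.

\section{Gaussian examples with vanishing and non-vanishing velocity}\label{s:ex}

Let $0<\alpha<d$, let $\Delta$ be the lattice Laplacian, and let the $W_y$ be standard Gaussian vectors of $\R^d$. Define
$$
\varphi=(\varphi_1,\dots,\varphi_d):=(-\Delta)^{-(d-\alpha)/4}W .
$$
Integrating the heat kernel shows that for $0<t<d/2$ the kernel of $(-\Delta)^{-t}$ is comparable to $(1+|x|)^{2t-d}$. Hence $\varphi$ is a moving average with kernel comparable to $q$, and its components have covariances comparable to $(1+|x|)^{-\alpha}$. For $\alpha=d-2$ they are Gaussian free fields. Given a bias $b\in\R^d$ and $\sigma>0$, let
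\begin{equation}\label{model}
\omega(x,\pm e_i):=Z_x^{-1}\exp\{\pm\tanh(b_i+\sigma\varphi_i(x))\},
\end{equation}
where $Z_x$ is a normalization. This environment satisfies $(UE)$ and $(I)_\alpha$. It is not cone mixing, since conditioning $\varphi_1(0)$ to be large enough makes $\varphi_1(x)$ large at any prescribed site $x$.

\begin{theorem}\label{example}
Consider the random walk in the environment \eqref{model}.
\begin{itemize}
\item[$(i)$] If $b\neq0$ and $\sigma$ is small enough, the walk is transient in direction $l=b/|b|$, and $\pi(L)$ decays faster than every power of $L$.
\item[$(ii)$] If in addition $\alpha>1$, all the conclusions of Theorem \ref{main} hold.
\item[$(iii)$] If $\alpha<1$, then $X_n/n\to0$ $P_0$-a.s., for every $b$ and every $\sigma>0$.
\end{itemize}
\end{theorem}

For an integer $R\ge2$ put $\mathcal M(x):=\max\{|\varphi(z)|:|z-x|_\infty\le3R\}$. The next lemma is proved in Appendix \ref{app}.

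\begin{lemma}\label{animal}
There is a constant $C$ such that for all $K\ge1$ and $R\ge2$ the following holds a.s.\ for all large $n$. If $x_0,\dots,x_{n-1}$ lie on a nearest neighbor path from $0$ of at most $3KRn$ steps, and $x_j\cdot e_1=3Rj$, then
$\sum_{j<n}\mathcal M(x_j)\le CKn\sqrt{\log R}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{example}]
\emph{Parts $(i)$ and $(ii)$.} The constants $\kappa$ and $C_0$ are uniform in $\sigma\le1$. For $\sigma=0$ the walk is homogeneous and its drift has a positive projection on $l$. Hence, for any $M$ and $L_0$, some $L\ge L_0$ has $\pi(L)<L^{-M}$. This inequality persists for small $\sigma$ by continuity. Now apply Proposition \ref{back} below and Theorem \ref{main}.

\smallskip\noindent\emph{Part $(iii)$.} Let $\tau_N:=\inf\{n:X_n\cdot e_1\ge N\}$. We show that $\tau_N/N\to\infty$ a.s. The same proof applies to every $e\in\mathcal E$ in place of $e_1$, which gives the claim.

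Fix $K\ge1$, $\eta>0$ with $\alpha+2\eta<1$, and $\varepsilon\in(0,1/10)$ with $\kappa^{4\varepsilon}\ge\exp(-1/8)$. Let $R$ be large. Let $\mathcal H_j$ be generated by the field on $\{z\cdot e_1\le3Rj\}$ and the walk up to time $\tau_{3Rj}$. On $\{\tau_{3Rj}<\infty\}$ put $x_j:=X_{\tau_{3Rj}}$ and
$$
p_j:=P_0[\mathcal M(x_j)\le R^\eta\mid\mathcal H_j].
$$
Given $\mathcal H_j$, the field has its conditional law given its values on that half-space.

Let $\chi$ be a smooth function equal to $1$ on $[-1,1]^d$ and supported in $(-1-\varepsilon,1+\varepsilon)^d$. Put $o:=x_j+\lceil(1+\varepsilon)R\rceil e_1$ and
$$
f(z):=-\frac{3R^\eta}{\varepsilon}\,\chi\Big(\frac{z-o}R\Big)\frac{z-o}R .
$$
For $i=0$ and $i=d$ we have $\langle f,(-\Delta)^if\rangle\le CR^{2\eta+d-2i}$. By H\"older's inequality in Fourier space, the Cameron--Martin norm of $f$ satisfies
$$
\|f\|^2=\langle f,(-\Delta)^{(d-\alpha)/2}f\rangle\le CR^{\alpha+2\eta}\le R/8 .
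$$
The law of $\varphi-f$ has density $\exp(-G-\|f\|^2/2)$ with respect to that of $\varphi$, where $G$ is a centered Gaussian variable with variance $\|f\|^2$ and $\EE[G\varphi(z)]=f(z)$. Since $f$ vanishes on the half-space, $G$ is independent of the field there. By the Cauchy--Schwarz inequality, with conditional probability at least $p_j^2\exp(-R/8)$, we have $|\varphi-f|\le R^\eta$ on the cube $o+[-R,R]^d$.

Suppose that this happens. At a site $z$ of the cube with $|z_i-o_i|\ge\varepsilon R$, the outward step in coordinate $i$ has at most $\exp(-1)$ times the probability of the inward one. Thus $\sum_i\exp|X_n\cdot e_i-o_i|$ has a drift of at most $C\exp(\varepsilon R)$ in the cube. With probability at least $\exp(-R/8)$ the walk makes $\lceil3\varepsilon R\rceil$ steps $e_1$ from $x_j$. The chance that it then reaches the boundary of the cube within $\exp(R/2)$ steps is at most
$$
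C\exp(-R)\big(\exp((1-2\varepsilon)R)+\exp(R/2+\varepsilon R)\big)\le1/2 .
$$
The cube lies in $\{z\cdot e_1<3R(j+1)\}$. Therefore
$$
P_0[\tau_{3R(j+1)}-\tau_{3Rj}\ge\exp(R/2)\mid\mathcal H_j]\ge\tfrac12p_j^2\exp(-R/4).
$$
Both this event and the one defining $p_j$ belong to $\mathcal H_{j+1}$, so the law of large numbers for bounded martingale differences applies to their indicators.

Suppose now that $\tau_{3Rn}\le3KRn$ for infinitely many $n$. Along these $n$, Lemma \ref{animal} shows that $\mathcal M(x_j)\le R^\eta$ for at least half of the $j<n$. Hence $\sum_{j<n}p_j^2\ge n/4-o(n)$, and $\tau_{3Rn}\ge n\exp(R/4)/9$ for large $n$. For large $R$ this is a contradiction. Thus $\liminf\tau_N/N\ge K$ a.s., and $K$ is arbitrary.
\end{proof}

\section{Preliminary estimates}\label{s:pre}

From now on $(UE)$ and $(I)_\alpha$ are in force. Since $(I)_\alpha$ becomes weaker as $\alpha$ decreases, we assume that $\alpha<2$. The constants $C$ and $c$ may change from line to line. Up to and including Lemma \ref{onestep} they depend only on $d,\alpha,\kappa$ and $C_0$. We write $O(n^{-\infty})$ for a quantity which is $O(n^{-p})$ for all $p$. Events indexed by $n$ hold \emph{with overwhelming probability} (w.o.p.) if their complements have probability $O(n^{-\infty})$.

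\subsection{Concentration}
We will use a known extension of the bounded differences inequality (see \cite{Ko14}). Write $W_U:=(W_y)_{y\in U}$.

\begin{lemma}\label{conc}
If $f$ is bounded and has influences at most $(a_y)$, then for all $U\subset\Z^d$ and $\lambda\in\R$,
$$
\EE\big[\exp\{\lambda(f-\EE[f\mid W_U])\}\bigm| W_U\big]\le\exp\Big\{C\lambda^2\sum_{y\notin U}a_y^2\Big\}.
$$
\end{lemma}
\begin{proof}
Reveal the variables outside $U$ one at a time. The martingale increment due to $W_y$ is centered and bounded by $a_y(|W_y|+\EE|W_0|)$. Its conditional Laplace transform is therefore at most $\exp\{C\lambda^2a_y^2\}$.
\end{proof}

Conditional expectations given some of the $W_y$ do not increase influences. We also have, for $r\ge0$,
\begin{equation}\label{conv}
\sum_{y:\,|y-x|\ge r,\ |y-x'|\ge r}q(y-x)q(y-x')\le C(1+r+|x-x'|)^{-\alpha}.
\end{equation}
For $|x-x'|\le r$ this follows from the Cauchy--Schwarz inequality. Otherwise it follows from the usual bound on the convolution of two powers, as $\alpha<d$.

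\subsection{Local functions of the environment}
Suppose that $f$ depends only on $\omega$ in $B(x,R)$ and is $\Lambda$-Lipschitz for the supremum norm. Then its influences are at most
\begin{equation}\label{local}
C\Lambda(1+R)^d\,q(\cdot-x).
\end{equation}
Probabilities of events concerning the first $n$ steps of the walk are $Cn$-Lipschitz, by coupling. For exit probabilities we have the following bound.

\begin{lemma}\label{lip}
Let $U$ be finite, $x\in U$ and $A\subset U^c$. Then $P_{x,\omega}[X_{T_U}\in A]$ is $C|U|$-Lipschitz in $\omega$, and so is its logarithm unless it vanishes identically.
\end{lemma}
\begin{proof}
Decompose the path at its first and last visits to $z\in U$. The probability takes the form
$$
a+a'\,\frac{\sum_e\omega(z,e)u_e}{\sum_e\omega(z,e)w_e},
$$
with $a,a',u_e,w_e\ge0$ not depending on $\omega(z)$. A change of size $\delta$ in $\omega(z)$ thus changes its logarithm by at most $2\delta/\kappa$. Now change the sites one by one.
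\end{proof}

The \emph{skeleton at scale $s\ge2$} is the walk observed at the times $S_0:=0$ and $S_{i+1}:=\inf\{n>S_i:X_n\notin X_{S_i}+B_s\}$. Its steps have length at most $2s^2$. A step is \emph{forward} if it raises the level by at least $s$. Let $A$ be a property of the piece of path in one step, seen from its starting point. The Markov property, stationarity and a sum over the possible starting points give
\begin{equation}\label{union}
P_0[\text{one of the first $n$ steps has $A$}]\le Cn(ns^2)^dP_0[\text{the first step has $A$}].
\end{equation}

\subsection{Decoupling along a direction}
Let $\nu_n:=n$ if $\alpha>1$, and $\nu_n:=1$ otherwise.

\begin{lemma}\label{peierls}
Let $u\in\mathbb S^{d-1}$ and $r\ge1$, and let $x_1,\dots,x_n\in\Z^d$ satisfy $|(x_i-x_j)\cdot u|>2r$ for $i\ne j$. Let $f_i$ take values in $[0,1]$, with influences at most $\Lambda q(\cdot-x_i)$ and $\EE f_i\le\theta$. Then
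$$
\PP[f_1=\dots=f_n=1]\le(8\theta)^{n/2}+2\exp(-cr^\alpha\nu_n/\Lambda^2).
$$
\end{lemma}
\begin{proof}
Order the points by increasing $x_i\cdot u$. Let $\mathcal G_j$ be generated by the $W_y$ with $y\cdot u\le x_j\cdot u+r$, and $\mathcal G_{n+1}$ by all of $W$. Put $f_i':=\EE[f_i\mid\mathcal G_i]$, and let $g_i$ be the conditional expectation of $f_i$ given the $W_y$ with $|(y-x_i)\cdot u|\le r$. The $g_i$ are independent. Hence the probability that at least $n/2$ of them are $\ge1/2$ is at most $(8\theta)^{n/2}$. If this does not occur and all $f_i=1$, then $\sum_i(f_i-g_i)\ge n/4$.

With $F_j:=f_1+\dots+f_j$ we have
$$
\sum_i(f_i-f_i')=\sum_j\big(\EE[F_j\mid\mathcal G_{j+1}]-\EE[F_j\mid\mathcal G_j]\big).
$$
The sites revealed in the $j$-th term are at distance more than $r$ from $x_1,\dots,x_j$. By Lemma \ref{conc} and \eqref{conv}, the sum is sub-Gaussian with variance parameter at most
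$$
C\Lambda^2\sum_{i,j}(r+r|i-j|)^{-\alpha}\le C\Lambda^2r^{-\alpha}n^2/\nu_n .
$$
The same argument, applied to the $f_i'$ and $-u$, gives the same bound for $\sum_i(f_i'-g_i)$. One of these two sums must be at least $n/8$, and the lemma follows.
\end{proof}

\section{Backtracking of the random walk out of a box}\label{s:back}

The first part of the next proposition holds for every $\alpha>0$.

\begin{proposition}\label{back}
There exist $M=M(d,\alpha)$ and $L_0=L_0(d,\alpha,\kappa,C_0)$ such that $(P)_{M,L_0}|l$ implies that $\pi(L)=O(L^{-\infty})$ and that $X_n\cdot l\to\infty$ a.s. If $\alpha>1$ and $\pi(L)=O(L^{-\infty})$, then part $(i)$ of Theorem \ref{main} holds.
\end{proposition}

For Theorem \ref{main} we take the constants $M$ and $L_0$ which correspond to the exponent $1$. The proposition follows from a comparison of two scales, in which we count bad boxes as in \cite{BDR14}. Set $\beta:=(8d+5)/\alpha$.

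\begin{lemma}\label{onestep}
For $s\ge C$, $n\ge1$ and $L\ge ns^{\beta+3}$,
$$
\pi(L)\le CL^2\exp\Big(-\frac L{4s^2}\Big)+CL^{3dn}\Big((8s^2\pi(s))^{n/2}+\exp(-cs\nu_n)\Big).
$$
\end{lemma}
\begin{proof}
Let $f_x$ be the minimum of $1$ and $s^2$ times the $P_{x,\omega}$-probability that the first step at scale $s$ is not forward. Call $x$ \emph{bad} if $f_x=1$, and \emph{good} otherwise. Then $\EE f_x\le s^2\pi(s)$. By Lemma \ref{lip} and \eqref{local}, $f_x$ has influences at most $Cs^{4d+2}q(\cdot-x)$.

Consider the chain which makes a skeleton step from a good site and an ordinary step from a bad site. Let $\mathcal U$ consist of $l$ and of the normalized vectors $l+e/(4s)$, $e\in\mathcal E$. A forward step $z$ has $z\cdot u\ge s/3$ for all $u\in\mathcal U$. A point $x\notin B_L$ with $x\cdot l<L$ has $x\cdot u\le-L$ for some $u\in\mathcal U$. Indeed, either $x\cdot l\le-L$, or $x\cdot e\le-L^2/\sqrt d$ for some $e$. So if the walk leaves $B_L$ at such a point, then for some $u$ the chain enters $\{x\cdot u\le-L/2\}$ before leaving $B_L$. We bound the probability of this event for a fixed $u$.

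Let $r:=s^\beta$. By Lemma \ref{peierls} and $|B_L|\le L^{3d}$, the second term in the statement bounds the probability that $B_L$ contains $n$ bad sites whose projections on $u$ are more than $2r$ apart. Assume that it does not. Then the set
$$
\mathcal S:=\bigcup_{x\in B_L\text{ bad}}[x\cdot u-1,x\cdot u+1]
$$
has length at most $6nr$. Choose $\lambda$ with $\kappa\exp(\lambda/\sqrt d)=1$. Let $V$ be continuous, with slope $\lambda$ on $\mathcal S$ and slope $-s^{-2}$ elsewhere, and put
$$
\psi(t):=\int_t^{2L^2}\exp V(t')\,dt' .
$$
We claim that $\psi(x\cdot u)$ is superharmonic for the chain in $B_L$. Write $t=x\cdot u$. At a bad site the mean increment is
$$
-\lambda^{-1}\exp V(t)\Big(\sum_e\omega(x,e)\exp(\lambda e\cdot u)-1\Big)\le0 .
$$
At a good site we use that the slope of $V$ is at least $-s^{-2}$. A forward step decreases $\psi$ by at least $(s/4)\exp V(t)$. Any other step increases it by at most $2s^2\exp(V(t)+2)$, and such steps have total probability below $s^{-2}$. This proves the claim for large $s$.

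By optional stopping, the quenched probability of our event is at most
$$
\frac{\psi(0)}{\psi(-L/2)}\le2L^2\exp\Big(1-\frac L{2s^2}+6(\lambda+1)nr\Big).
$$
Since $nr\le Ls^{-3}$, this gives the first term.
\end{proof}

\begin{proof}[Proof of Proposition \ref{back}]
Put $A:=\beta+4$ and $M:=(6d+2)A^2+4$. Suppose that $s$ is large and $\pi(s)\le s^{-M}$. For $s^A\le L\le s^{A^2}$ we have $L^{3d}(8s^2\pi(s))^{1/2}\le L^{-1}$. Lemma \ref{onestep} with $n=\lceil M\rceil+1$ then gives $\pi(L)\le L^{-M}$, provided that $s\ge L_0$ for a suitable $L_0$. By induction this bound holds for all large $L$. Taking $s=L^{1/A}$ and an arbitrary fixed $n$, we get $\pi(L)=O(L^{-n})$.

By \eqref{union} and the Borel--Cantelli lemma, a.s.\ for all large integers $s$ the first $s^3$ steps at scale $s$ are forward. Then $X_n\cdot l\ge s$ for $S_2\le n\le S_{s^3}$. These time intervals overlap for consecutive $s$, so $X_n\cdot l\to\infty$.

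Finally let $\alpha>1$ and let $\epsilon>0$ be small. Take $s=L^\epsilon$ and $n=\lfloor Ls^{-\beta-3}\rfloor$. As $\nu_n=n$ and $\pi(s)=O(s^{-\infty})$, the lemma gives $\pi(L)\le C\exp(-n)$ for large $L$. This proves $(i)$.
\end{proof}

\section{Control of the time spent in traps}\label{s:trap}

In the rest of the article we work under the hypotheses of Theorem \ref{main}, with $1<\alpha<2$. This section shows that the walk is ballistic up to subpolynomial factors.

\begin{proposition}\label{apriori}
For every $\epsilon>0$, w.o.p.\ in $n$, all $0\le i\le j\le n$ satisfy
\begin{align}
(X_j-X_i)\cdot l&\ge(j-i)n^{-\epsilon}-\log^2n,\label{speed}\\
|X_j-X_i|&\le\big(1+|(X_j-X_i)\cdot l|\big)\log^4n.\label{cone}
\end{align}
\end{proposition}

\subsection{A direction of small cost}
We first find a fixed displacement which the walk can make at a cost much smaller than its length.

\begin{lemma}\label{cheap}
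There is a constant $\beta_1$ such that for every large integer $s$ there are $y\in\Z^d$, with $s\le y\cdot l\le s^{\beta_1}$, and a bounded stationary field $A(x)\ge0$ with the following properties. The influences of $A(x)$ are at most $s^{\beta_1}q(\cdot-x)$, its mean is at most $s^{-1/2}\,y\cdot l$, and
$$
P_{x,\omega}[X\text{ hits }x+y\text{ before leaving }B(x,s^{\beta_1})]\ge\exp(-A(x)).
$$
\end{lemma}
\begin{proof}
Let $D:=\{z\in\Z^d:z\cdot l\ge s,\ |z|\le2s^2\}$. For $x'-x\in D$ define
$$
a(x,x'):=-\log P_{x,\omega}[X\text{ hits }x'\text{ before leaving }B(x,2s^2)] .
$$
By ellipticity $0\le a\le Cs^2$. By Lemma \ref{lip} and \eqref{local}, the influences of $a(x,x')$ are at most $Cs^{4d}q(\cdot-x)$. Put $r:=s^\beta$ and $k:=\lceil rs^7\rceil$. For a sum $y$ of $k$ elements of $D$, let $A_y(x)$ be the minimum of $\sum_{i=1}^ka(x_{i-1},x_i)$ over chains from $x$ to $x+y$ with $k$ increments in $D$. By the Markov property, for a large enough $\beta_1$ the field $A_y$ has all the required properties except possibly the bound on its mean.

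With probability at least $1/2$, from every $x\in B(0,2ks^2)$ the first step at scale $s$ is forward with quenched probability at least $1/2$. Each such $x$ then has an $x'$ with $a(x,x')\le C\log s$. Since the number of endpoints is polynomial in $s$, some deterministic $y$ satisfies
\begin{equation}\label{some}
\PP[A_y(0)\le Ck\log s]\ge s^{-C}.
\end{equation}

Define $\bar A$ like $A_y(0)$, using the costs $\bar a(x,x'):=\EE[a(x,x')\mid W_{B(x,r)}]$. By Lemma \ref{conc} and \eqref{conv}, $a-\bar a$ is sub-Gaussian with variance parameter $Cs^{8d}r^{-\alpha}=Cs^{-5}$. Hence $|A_y(0)-\bar A|\le k$ w.o.p.\ in $s$.

The variable $\bar A$ depends on the noise in at most $Cks^2/r$ slabs $\{jr\le z\cdot l<(j+1)r\}$. Levels increase along a chain, so one slab affects at most $Cr$ of its steps, and changes $\bar A$ by at most $Crs^2$. The bounded differences inequality \cite{Mc89} gives
$$
\PP[|\bar A-\EE\bar A|>k]\le2\exp(-ck/(rs^6))\le2\exp(-cs).
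$$
Thus $|A_y(0)-\EE\bar A|\le2k$ w.o.p. Comparing with \eqref{some}, we get $\EE\bar A\le Ck\log s$. Since $A_y\le Cks^2$, also $\EE A_y(0)\le Ck\log s$. As $y\cdot l\ge ks$, the proof is complete.
\end{proof}

\subsection{The cost of a trap}
The next lemma uses both $d\ge2$ and $\alpha>1$.

\begin{lemma}\label{trap}
There exist $\eta\in(0,1/2)$ and $C_1$ such that for all large integers $h$, with $H:=h^{1+\eta}$,
$$
\PP\Big[\max_{x\in B_H}E_{x,\omega}[T_{B_H}]>\exp(C_1h)\Big]\le\exp(-H).
$$
\end{lemma}
\begin{proof}
Let $\theta>0$ be small, $\eta:=\theta/4$ and $s:=\lfloor h^\theta\rfloor$. Take $y$ and $A$ from Lemma \ref{cheap}, and $e\in\mathcal E$ with $|e\cdot y|\le|y|/\sqrt2$. Consider the points and the sums
$$
z_{ij}:=iy+je,\qquad \Sigma_j:=\sum_{0\le i<I}A(z_{ij}),\qquad h\le j<2h,
$$
where $I:=\lceil4H/(y\cdot l)\rceil$. We have $\EE\Sigma_j\le5Hs^{-1/2}\le h/2$. Moreover, $|z_{ij}-z_{i'j'}|\ge c(|i-i'|+|j-j'|)$. By \eqref{conv}, the squared influences of $\sum_j\Sigma_j$ add up to at most
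$$
Cs^{2\beta_1}\sum_{i,j,i',j'}(1+|i-i'|+|j-j'|)^{-\alpha}\le Cs^{2\beta_1}H^{4-\alpha}.
$$
If all $\Sigma_j>h$, then $\sum_j\Sigma_j$ exceeds its mean by $h^2/2$. By Lemma \ref{conc},
$$
\PP[\min_j\Sigma_j>h]\le\exp\big(-ch^{\alpha-(2\beta_1+1)\theta}\big)\le\exp(-h^{1+2\eta})
$$
if $\theta$ is small enough.

Suppose that $\Sigma_j\le h$ for some $j$. The walk from $0$ can go straight to $je$ and then visit $z_{1j},\dots,z_{Ij}$ as in Lemma \ref{cheap}. The balls involved avoid $0$, because $|z_{ij}|\ge h/\sqrt2>s^{\beta_1}$. So with probability at least $\kappa^{2h}\exp(-h)$ the walk reaches level $2H$ without returning to $0$.

By stationarity, outside an event of probability $|B_H|\exp(-h^{1+2\eta})$, the corresponding statement holds at every $x\in B_H$. The expected number of visits to each $x$ before $T_{B_H}$ is then at most $\kappa^{-2h}\exp(h)$, from any starting point. It remains to sum over $x$.
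\end{proof}

\subsection{Proof of Proposition \ref{apriori}}
Take $h:=\lfloor\epsilon\log n/(2C_1)\rfloor$ and $H:=h^{1+\eta}$. Lemma \ref{trap} and the Markov property give $P_0[T_{B_H}>n^\epsilon]=O(n^{-\infty})$. Part $(i)$ of Theorem \ref{main}, with $\gamma(1+\eta)>1$, gives $\pi(H)=O(n^{-\infty})$. By \eqref{union}, w.o.p.\ the first $n$ steps at scale $H$ are forward and each lasts at most $n^\epsilon$. If $[i,j]$ contains exactly $k$ complete steps, then
$$
j-i\le(k+2)n^\epsilon,\quad (X_j-X_i)\cdot l\ge(k-2)H,\quad |X_j-X_i|\le2(k+2)H^2 .
$$
Since $H\le(\log n)^{3/2}$, the proposition follows. \qed

\medskip
Define
$$
\tau_a:=\inf\{n:X_n\cdot l\ge a\},\qquad \Theta_N:=\max_{a\in\{0,\dots,N-1\}}(\tau_{a+1}-\tau_a).
$$
By \eqref{speed}, for every $\epsilon>0$ we have $\tau_N\le N^{1+\epsilon}$ and $\Theta_N\le N^\epsilon$ w.o.p. Also $P_0[\tau_N>n]=O(n^{-\infty})$ uniformly for $n\ge N^2$. Hence, for every $p\ge1$,
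\begin{equation}\label{mom}
\|\tau_N\|_{L^p(P_0)}\le C_pN^2,\qquad \|\Theta_N\|_{L^p(P_0)}\le C_pN^{1/4}.
\end{equation}

\section{Renewal of the environment at a random level}\label{s:cut}

For an integer $a\ge1$, let $P^a$ be the law of the path obtained by running a walk of law $P_0$ up to time $\tau_a$, and then attaching an independent walk of law $P_0$. Let $(\mathcal F_n)$ be the filtration of the path, and put
$$
\bar P_N:=\frac1{N-1}\sum_{a=1}^{N-1}P^a,\qquad \delta_N:=(\log N)^{-4}.
$$

\begin{proposition}\label{cut}
Uniformly over $A\in\mathcal F_{\tau_N}$,
$$
P_0[A]\le(1+\delta_N)\bar P_N[A]+O(N^{-\infty}).
$$
\end{proposition}

\subsection{A coupling of the environments}
Let $W'$ be an independent copy of $W$. Let $\omega^{a,-}$ be the environment built from the noise which equals $W$ on $\{y\cdot l<a\}$ and $W'$ elsewhere. Let $\omega^{a,+}$ be built from the noise which equals $W$ on $\{y\cdot l\ge a\}$ and $W'$ elsewhere. These two environments are independent and have law $\PP$. Hence $P^a$ is the annealed law of the walk which uses $\omega^{a,-}$ before time $\tau_a$ and $\omega^{a,+}$ from then on.

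All these environments have influences at most $C_0q(\cdot-z)$ at the site $z$, with respect to the i.i.d.\ noise $(W_y,W_y')_y$. So Section \ref{s:pre} applies to them jointly. Put
$$
\varrho^{a,\pm}(z):=\big(1+\max\{0,\pm(z\cdot l-a)\}\big)^{-\alpha/2}.
$$
The vectors $\omega^{a,\pm}(z)$ and $\omega(z)$ have the same conditional mean given the noise that they share. By Lemma \ref{conc} and \eqref{conv},
\begin{equation}\label{close}
\PP\big[|\omega^{a,\pm}(z)-\omega(z)|_\infty>t\varrho^{a,\pm}(z)\big]\le C\exp(-ct^2).
\end{equation}

\subsection{Bad levels}
Fix $\epsilon:=(\alpha-1)/10$. In this section $s$ always denotes a power of $2$. Let
$$
G_s:=\{(X_j-X_0)\cdot l\ge j^{1-\epsilon}\text{ for all }s\le j\le s^2\}.
$$
By \eqref{speed}, $P_0[G_s^c]=O(s^{-\infty})$. For $x\in\Z^d$, consider the quantities
$$
\bigg(\frac{|\omega^{a,\pm}(z)-\omega(z)|_\infty}{s^\epsilon\varrho^{a,\pm}(z)}-1\bigg)_+,\qquad
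s^{40}P_{z,\omega}[G_s^c],\qquad s^{40}P_{z,\omega^{a,\pm}}[G_s^c],
$$
for both signs, all $z\in B(x,s^2)$ and all integers $a$ with $|a-x\cdot l|\le2s$. Let $f_{x,s}$ be their maximum, truncated at $1$. We call $x$ \emph{$s$-bad} if $f_{x,s}=1$. By \eqref{close},
$$
\theta_s:=\sup_x\EE f_{x,s}=O(s^{-\infty}).
$$
By \eqref{local}, $f_{x,s}$ has influences at most $s^{\beta_2}q(\cdot-x)$ for large $s$, where $\beta_2$ is a constant. Let $s_0$ be the smallest power of $2$ which is at least $(\log N)^{1/4}$. Below, $X$ is the walk in the environment $\omega$.

\begin{lemma}\label{few}
W.o.p.\ in $N$, for every $s\in[s_0,N]$, there are at most $Ns^{-40}$ integers $j\in[0,N]$ such that $X_{\tau_j}$ is $s$-bad.
\end{lemma}
\begin{proof}
Let $r:=s^{2\beta_2+1}$. If $s^{40}r\ge N^{1/2}$, then w.o.p.\ no site of $B(0,N^2)$ is $s$-bad. Otherwise put $n:=\lfloor N/(5s^{40}r)\rfloor\ge N^{1/3}$.

If the claim fails for $s$, we can select $n$ of the integers in question with gaps of at least $2r+2$. The corresponding sites $x_1,\dots,x_n$ are $s$-bad, and their levels are more than $2r$ apart. By \eqref{cone} with time horizon $N^2$, outside one event of probability $O(N^{-\infty})$, they satisfy
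$$
\sum_{i=1}^n|x_i-x_{i-1}|\le CN\log^4N,\qquad x_0:=0 .
$$
The number of such sequences is at most $(CN\log^4N/n)^{dn}\le s^{Cn}$, because $\log N\le s^4$. By Lemma \ref{peierls}, the probability that one of them consists of $s$-bad sites is at most
$$
s^{Cn}\big((8\theta_s)^{n/2}+2\exp(-csn)\big).
$$
Since $s\ge s_0\to\infty$, this is at most $\exp(-n)$ for large $N$. Summing over $s$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{cut}}
Let $k$ be the power of $2$ in $[N^{1-\epsilon},2N^{1-\epsilon})$, and let $J:=\Z\cap[k,N-k-1]$. All the conditional expectations below are taken for fixed $W$ and $W'$, under $P_{0,\omega}$.

\smallskip\noindent\emph{Step 0: likelihood ratios.}
Fix $a\in J$. Let $\omega_i$ be $\omega^{a,-}(X_i)$ if $i<\tau_a$, and $\omega^{a,+}(X_i)$ otherwise. Put
$$
\vartheta_i:=|\omega_i-\omega(X_i)|_\infty\le1,\qquad
\rho_i:=\frac{\omega_i(X_{i+1}-X_i)}{\omega(X_i,X_{i+1}-X_i)} .
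$$
Then $\vartheta_i$ is $\mathcal F_i$-measurable, $E[\rho_i\mid\mathcal F_i]=1$, $\rho_i\ge\kappa$ and $|\rho_i-1|\le\vartheta_i/\kappa$. Consequently
\begin{equation}\label{rho}
\log\rho_i\ge\rho_i-1-C\vartheta_i^2,\qquad E[\rho_i^2\mid\mathcal F_i]\le\exp(C\vartheta_i^2).
\end{equation}
With $D^a:=\prod_{i<\tau_N}\rho_i$, we have $P^a[A]=\EE E_{0,\omega}[D^a\one_A]$ for $A\in\mathcal F_{\tau_N}$. It is therefore enough to prove that w.o.p.
\begin{equation}\label{goal}
\frac1{N-1}\sum_{a\in J}D^a\ge1-\frac{\delta_N}2 .
\end{equation}
Write $D^a=D^a_{\rm near}D^a_{\rm far}$, where the first factor is the product over $\tau_{a-k}\le i<\tau_a+k$. Note that $\tau_a+k<\tau_{a+k+1}\le\tau_N$.

\smallskip\noindent\emph{Step 1: the far factor.}
By \eqref{speed} and \eqref{close}, w.o.p.\ the following holds for all $a\in J$. We have $\tau_N\le N^{1+\epsilon}$. At each time $i$ contributing to $D^a_{\rm far}$, the walk is below level $a-N^{1-2\epsilon}$ if $i<\tau_a$, and above level $a+N^{1-2\epsilon}$ otherwise. At these times $\vartheta_i^2\le N^{2\epsilon-(1-2\epsilon)\alpha}$. Hence
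$$
\sum_{i\text{ far}}\vartheta_i^2\le N^{1-\alpha+7\epsilon}=N^{-3\epsilon}.
$$
By Hoeffding's lemma, the partial sums over the far times make
$$
\exp\Big\{-\lambda\sum(\rho_i-1)-\frac{\lambda^2}{2\kappa^2}\sum\vartheta_i^2\Big\}
$$
a supermartingale. Taking $\lambda=N^{3\epsilon/2}$, we find that $\sum_{i\text{ far}}(\rho_i-1)\ge-N^{-\epsilon}$ w.o.p. By \eqref{rho}, w.o.p.
\begin{equation}\label{far}
\min_{a\in J}D^a_{\rm far}\ge1-2N^{-\epsilon}.
\end{equation}

\smallskip\noindent\emph{Step 2: the near factor.}
Let $U_a:=\min\{D^a_{\rm near},N^{\epsilon/4}\}$. Let $\mathcal B_a$ be the event that $X_{\tau_{a-s_0}}$ is $s$-bad for some $s\in[s_0,k]$, or that $X_{\tau_{a-2s}}$ is $s$-bad for some $s\in[s_0,k/2]$. Put $b_a:=P_{0,\omega}[\mathcal B_a\mid\mathcal F_{\tau_{a-k}}]$. We will prove that
\begin{equation}\label{near}
E[U_a\mid\mathcal F_{\tau_{a-k}}]\ge1-Cb_a^{1/2}-Cs_0^{-20}.
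\end{equation}
Condition on $\mathcal F_{\tau_{a-k}}$. Let $P$ be the law of the continuation in $\omega$, and $Q$ the law of the continuation with transition vectors $\omega_i$. Let $D_t$ be the product of the $\rho_i$, and $V_t$ the sum of the $\vartheta_i^2$, over $\tau_{a-k}\le i<t$. Then $D_t$ is the density of $Q$ with respect to $P$ on $\mathcal F_t$. By \eqref{rho}, $D_t^2\exp(-CV_t)$ is a $P$-supermartingale.

Let $s\in[s_0,k/2]$, and suppose that $X_{\tau_{a-2s}}$ is not $s$-bad. With $P$-probability at least $1-s^{-40}$, the event $G_s$ occurs from that point, and then $\tau_{a-s}-\tau_{a-2s}\le s^{1+2\epsilon}$. During this time the walk is below level $a-s$, so $\vartheta_i\le2s^{\epsilon-\alpha/2}$. Thus $V$ increases by at most $4s^{1+4\epsilon-\alpha}=4s^{-6\epsilon}$. For large $N$ these increments add up to less than $1$. Hence the event $\mathcal B':=\mathcal B_a\cup\{V_{\tau_{a-s_0}}>1\}$ satisfies
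$$
P[\mathcal B']\le b_a+2s_0^{-40}.
$$
Let $\sigma$ be the minimum of $\tau_{a-s_0}$ and the first time at which $V>1$. Then $\mathcal B'\in\mathcal F_\sigma$ and $V_\sigma\le2$, so the stopped density is bounded in $L^2(P)$. By the Cauchy--Schwarz inequality,
$$
Q[\mathcal B']\le CP[\mathcal B']^{1/2}.
$$

Outside $\mathcal B'$, the site $x:=X_{\tau_{a-s_0}}$ is not $s$-bad for any $s\in[s_0,k]$. So, with conditional $Q$-probability at least $1-3s_0^{-40}$, we have $\tau_a-\tau_{a-s_0}\le s_0^{1+2\epsilon}$, and all the events $G_s$ with $s\in[s_0,k]$ occur for the walk after time $\tau_a$. In that case, for $s\le j<2s$, the point $X_{\tau_a+j}$ lies in $B(x,s^2)$ and its level is at least $a+s^{1-\epsilon}$. These times contribute at most $4s^{1+2\epsilon-(1-\epsilon)\alpha}\le4s^{-6\epsilon}$ to $V$. Altogether,
$$
V_{\tau_a+k}\le2+s_0^{1+2\epsilon}+s_0\le s_0^2 .
$$
Thus $\mathcal A:=\{V_{\tau_a+k}\le s_0^2\}$ satisfies $Q[\mathcal A]\ge1-Cb_a^{1/2}-Cs_0^{-20}$. Since $\min\{D,K\}\ge D-D^2/K$ for all $D,K>0$,
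$$
E_P[U_a]\ge Q[\mathcal A]-N^{-\epsilon/4}E_P[(D^a_{\rm near})^2\one_{\mathcal A}]\ge Q[\mathcal A]-N^{-\epsilon/4}\exp(Cs_0^2).
$$
As $s_0^2\le4\sqrt{\log N}$, this proves \eqref{near}.

\smallskip\noindent\emph{Step 3: averaging over the level.}
The variables $U_a$ and $\one_{\mathcal B_a}$ are $\mathcal F_{\tau_{a+k+1}}$-measurable and lie in $[0,N^{\epsilon/4}]$. Split $J$ into residue classes modulo $2k+1$. Each class has at most $CN^\epsilon$ elements. Within a class, these variables minus their conditional expectations given $\mathcal F_{\tau_{a-k}}$ are martingale differences. Azuma's inequality bounds their sums by $N^{7\epsilon/8}$ w.o.p. Hence, w.o.p.,
$$
\Big|\sum_{a\in J}\big(U_a-E[U_a\mid\mathcal F_{\tau_{a-k}}]\big)\Big|+\Big|\sum_{a\in J}(\one_{\mathcal B_a}-b_a)\Big|\le CN^{1-\epsilon/8}.
$$
By Lemma \ref{few}, $\sum_a\one_{\mathcal B_a}\le4Ns_0^{-40}$ w.o.p., and so $\sum_ab_a\le5Ns_0^{-40}$. Now \eqref{near} and Jensen's inequality give $\sum_{a\in J}U_a\ge N(1-Cs_0^{-20})$ w.o.p. Since $s_0^{-20}\le(\log N)^{-5}$, this and \eqref{far} prove \eqref{goal}. \qed

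\section{Proof of Theorem \ref{main}}\label{s:final}

Part $(i)$ is contained in Proposition \ref{back}. We first set up a recursion for the position and the time at which a level is reached. We then deduce the law of large numbers, the invariance principle and the non-degeneracy of the limit.

\subsection{The recursion}
For integers $j\ge0$ let $Y_j:=(X_{\tau_j},\tau_j)\in\R^{d+1}$. Under $P^a$, mark the two independent pieces with one and two primes. The second piece starts at a level in $[a,a+1)$. Therefore
\begin{equation}\label{split}
Y_j=Y_j'\quad(j\le a),\qquad |Y_j-Y_a'-Y''_{j-a}|\le2\Theta_N''\quad(a<j\le N).
\end{equation}
When $l\in\mathcal E$ there is no error term.

Let $\bar E$ be the expectation under $\bar P_N$. By Proposition \ref{cut}, the total variation distance between $P_0$ and $\bar P_N$ on $\mathcal F_{\tau_N}$ is $O(\delta_N)$. Moreover, the positive part of $P_0-(1+\delta_N)\bar P_N$ is dominated by $P_0$ and has mass $O(N^{-\infty})$. Let $f$ be $\mathcal F_{\tau_N}$-measurable, with $L^4(P_0)$ norm bounded by a fixed power of $N$. By the Cauchy--Schwarz inequality, for large $N$,
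\begin{align}
E_0|f|&\le(1+\delta_N)\bar E|f|+1,\label{upper}\\
|E_0f-\bar Ef|&\le C\delta_N^{1/2}\big((\bar E|f|^2)^{1/2}+1\big).\label{two}
\end{align}
By \eqref{mom}, this applies to all the functions considered below.

For any sequence $(y_N)_{N\ge1}$ and $N\ge2$ define
$$
\langle y\rangle_N:=\frac2{N-1}\sum_{a=1}^{N-1}y_a,\qquad m_N:=\frac{\langle y\rangle_N}N,\qquad \xi_N:=y_N-\langle y\rangle_N ,
$$
and set $m_1:=y_1$, $\xi_1:=0$. A direct computation gives
\begin{equation}\label{rec}
y_N=Nm_N+\xi_N,\qquad m_{N+1}-m_N=\frac{2\xi_N}{N(N+1)} .
\end{equation}
In particular, $|y_a-am_N|\le3\xi^*_{N-1}$ for $a<N$, where $\xi_N^*:=\max_{t\le N}|\xi_t|$.

\subsection{Law of large numbers}
\emph{Step 1: mean and variance.} Take $y_N:=E_0Y_N$, with $m_N$ and $\xi_N$ as above. Let
$$
u_N:=E_0|Y_N-y_N|^2,\qquad A_N:=\max\{1,\max_{t\le N}u_t/t\}.
$$
Consider $f:=Y_N-Nm_N$, so that $E_0f=\xi_N$. Under $\bar P_N$, with $a$ uniformly distributed,
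$$
f=(Y_a'-y_a)+(Y''_{N-a}-y_{N-a})+(y_a+y_{N-a}-Nm_N)+O(\Theta_N'').
$$
The first three terms are centered and orthogonal, and the third has norm at most $6\xi^*_{N-1}$. Therefore $|\bar Ef|\le CN^{1/4}$ and
\begin{equation}\label{l2}
(\bar E|f|^2)^{1/2}\le\big(\langle u\rangle_N+36(\xi^*_{N-1})^2\big)^{1/2}+CN^{1/4}.
\end{equation}
As $\langle u\rangle_N\le NA_{N-1}$, inequality \eqref{two} gives
$$
|\xi_N|\le C\delta_N^{1/2}\big(\sqrt{NA_{N-1}}+\xi^*_{N-1}\big).
$$
Since $\delta_N\to0$ and $N\delta_N$ is eventually increasing, it follows that
\begin{equation}\label{xi}
\xi_N^*\le C\sqrt{\delta_NNA_{N-1}} .
\end{equation}
Now \eqref{upper}, \eqref{l2} and \eqref{xi} give $u_N\le E_0|f|^2\le\langle u\rangle_N+C\delta_NNA_{N-1}$. Applying \eqref{rec} to the sequence $u$, we obtain
$$
\frac{u_N}N\le C+C\delta_NA_{N-1}+C\sum_{2\le t<N}\frac{\delta_tA_t}t .
$$
Because $\sum_t\delta_t/t<\infty$, the right-hand side is at most $C'+A_{N-1}/2$ for large $N$. Hence $A_N$ is bounded. By \eqref{rec} and \eqref{xi}, $m_N$ converges to some $m\in\R^{d+1}$, and $Z_N:=Y_N-Nm$ satisfies
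\begin{equation}\label{meanvar}
\max_{a\le N}|E_0Z_a|\le C\sqrt{\delta_NN},\qquad E_0|Z_N|^2\le CN .
\end{equation}

\smallskip\noindent\emph{Step 2: higher moments.} Let $Z^*_N:=\max_{j\le N}|Z_j|$ and $p\ge4$. By \eqref{split}, under $P^a$,
$$
Z_N^*\le\max\{Z_a'^*,\,|Z_a'|+Z_{N-a}''^*\}+2\Theta_N'' .
$$
For $0\le z\le w$, $w'\ge0$ and $\eta>0$ we have
$$
\max\{w,z+w'\}^p\le w^p+(z+w')^p-z^p\le(1+\eta)(w^p+w'^p)+C_{p,\eta}z^2w'^{p-2}.
$$
Put $K:=\max_{1\le a<N}a^{-p/2}E_0[(Z_a^*)^p]$, and note that $\frac2{N-1}\sum_{a<N}a^{p/2}\le\frac23N^{p/2}$. Choose $\eta$ small, and use \eqref{upper}, \eqref{meanvar}, \eqref{mom} and the independence of the two pieces. For large $N$ we get
$$
N^{-p/2}E_0[(Z_N^*)^p]\le\tfrac34K+CK^{1-2/p}+C .
$$
By induction,
\begin{equation}\label{allp}
E_0[(Z_N^*)^p]\le C_pN^{p/2}.
\end{equation}

\smallskip\noindent\emph{Step 3: the velocity.} Write $m=(m_X,m_\tau)$. Then $m_X\cdot l=1$ and $1\le m_\tau<\infty$. Define $v:=m_X/m_\tau$, so that $v\cdot l>0$. Let $\Pi(x,t):=x-tv$, which satisfies $\Pi m=0$. Every $j\le n$ lies in $[\tau_a,\tau_{a+1})$ for some $a\le n$, and then
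\begin{equation}\label{inter}
|X_j-jv-\Pi Z_a|\le C\Theta_{n+1}.
\end{equation}
The moment bound in $(ii)$ follows from \eqref{allp} and \eqref{mom}. With $p=4$ and the Borel--Cantelli lemma, it gives $X_n/n\to v$ a.s.

\subsection{Invariance principle}
Let $\Gamma_N:=E_0[Z_NZ_N^{\mathsf T}]$. By \eqref{split}, \eqref{two}, \eqref{meanvar} and \eqref{allp}, we have $\Gamma_N-\langle\Gamma\rangle_N=O(\delta_N^{1/2}N)$. Since $\sum_t\delta_t^{1/2}/t<\infty$, identity \eqref{rec} shows that $\Gamma_N/N$ converges to a matrix $\Gamma$.

Proposition \ref{cut} and \eqref{split} give a coupling in which, with probability $1-o(1)$, the process $(Z_j)_{j\le N}$ stays within $N^{1/3}$ of a concatenation of two independent copies of itself. These have lengths $a$ and $N-a$, with $a$ uniform. Apply the same coupling to each piece, and repeat for $g$ generations. For fixed $g$, the resulting lengths $n_1,\dots,n_{2^g}$ tend to infinity in probability. Each generation multiplies the expected sum of their squares by at most $2/3$.

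We may thus let $g=g(N)\to\infty$ so slowly that $2^g\delta_N^{1/2}\to0$ and that, with probability $1-o(1)$, the following holds. The process $(Z_j)_{j\le N}$ is within $o(\sqrt N)$ of a concatenation of copies which are independent given their lengths, with $\min_in_i\to\infty$ and $\sum_in_i^2=o(N^2)$.

Given such lengths, the norms of the means of the increments over the pieces add up to $o(\sqrt N)$, by \eqref{meanvar}. Their covariances are $n_i(\Gamma+o(1))$. By \eqref{allp},
$$
\sum_iE_0[(Z^*_{n_i})^4]=o(N^2).
$$
This is Lyapunov's condition, and it also makes the oscillations inside the pieces negligible. By the invariance principle for triangular arrays of independent vectors \cite{Pr56}, $Z_{\lfloor Nt\rfloor}/\sqrt N$ converges to a Brownian motion with covariance $\Gamma$. This holds on $[0,1]$, and hence on every bounded interval by scaling. Since $\tau_N/N\to m_\tau$ a.s., inequality \eqref{inter} and a time change give the convergence in $(iii)$, with covariance
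$$
\Sigma:=m_\tau^{-1}\,\Pi\Gamma\Pi^{\mathsf T}.
$$

\subsection{Non-degeneracy of the covariance}
By the moment bound in $(ii)$, we have $\pi(L)=O(L^{-\infty})$ in every direction with a positive projection on $v$. We may therefore assume that $l\in\mathcal E$. This changes neither $v$ nor $\Sigma$. Fix $w\in\R^d\setminus\{0\}$, and let
$$
\zeta_N:=w\cdot(X_{\tau_N}-\tau_Nv),\qquad g_N(t):=1-|E_0\exp(it\zeta_N)|^2 .
$$
Then $E_0[\zeta_N^2]/N\to m_\tau\,w\cdot\Sigma w$. If $\tilde\zeta_N$ is an independent copy of $\zeta_N$, we have $g_N(t)=E[1-\cos t(\zeta_N-\tilde\zeta_N)]$. Hence
\begin{equation}\label{half}
g_N(t)\le t^2E_0[\zeta_N^2],\qquad g_N(t/2)\ge g_N(t)/4 .
\end{equation}
Under $P^a$ we now have $\zeta_N=\zeta_a'+\zeta''_{N-a}$ exactly. Proposition \ref{cut} and Jensen's inequality give
\begin{equation}\label{char}
1-g_N(t)\le\frac1{N-1}\sum_{a=1}^{N-1}(1-g_a(t))(1-g_{N-a}(t))+C\delta_N .
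\end{equation}

The vectors $e-v$, with $e\in\mathcal E$ and $e\perp l$, span $\R^d$. Choose such an $e$ with $w\cdot(e-v)\ne0$. After time $\tau_{N-1}$ the walk may take the step $l$, or the steps $e$ and $l$. Each choice has conditional probability at least $\kappa^2$, and the two resulting values of $\zeta_N$ differ by $w\cdot(e-v)$. So there are $c_1\in(0,1)$ and $t_0>0$ such that $g_N(t)\ge c_1t^2$ for all $N\ge1$ and $|t|\le t_0$.

Let $C_2$ be a large constant, then choose $N_0$ large, and put $\mu:=c_1/N_0$. Define
$$
x_N:=\mu N\quad(N\le N_0),\qquad x_N:=\langle x\rangle_N-\frac{C_2\mu N}{\log^2N}\quad(N>N_0).
$$
By \eqref{rec}, $\mu N/2\le x_N\le\mu N$ for all $N$. For $N>N_0$ let $t_N$ be the largest number of the form $2^{-i}$ with $t_N^2\le N_0/(N\log^2N)$. For $N\le N_0$ set $t_N:=t_{N_0+1}\le t_0$.

We claim that $g_N(t)\ge x_Nt^2$ for every $t=2^{-i}\le t_N$. For $N\le N_0$ this holds because $x_N\le c_1$. For $N>N_0$ it suffices, by \eqref{half}, to consider $t=t_N$. The sequence $(t_N)$ is non-increasing, so \eqref{char} and the induction hypothesis give
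$$
g_N(t)\ge\langle x\rangle_Nt^2-(\mu Nt^2)^2-C\delta_N .
$$
Here $\mu Nt^2$ lies between $c_1/(4\log^2N)$ and $c_1/\log^2N$. The last two terms therefore add up to at most $C_2\mu Nt^2/\log^2N$ if $C_2=1+4C/c_1$. This proves the claim.

By \eqref{half}, $E_0[\zeta_N^2]\ge\mu N/2$ for all $N$. Hence $w\cdot\Sigma w>0$, and the proof of Theorem \ref{main} is complete. \qed

\appendix
\section{Proof of Lemma \ref{animal}}\label{app}

We apply the counting argument for greedy lattice animals \cite{CGGK} at every scale. Write $\varphi=\sum_{i\ge0}\varphi^{(i)}$, where $\varphi^{(0)}$ uses the kernel on $\{|y|\le R\}$ and, for $i\ge1$, $\varphi^{(i)}$ uses it on $\{2^{i-1}R<|y|\le2^iR\}$. The variance of $\varphi^{(i)}$ is at most $C2^{-i\alpha}$. The sum of the terms with $2^i>\sqrt n$ has variance $O(n^{-\alpha/2})$. So a.s., for large $n$, that sum is bounded by $1$ on $B(0,n^2)$.

For $2^i\le\sqrt n$, tile $\Z^d$ by cubes $Q$ of side $2^iR$. The maximum of $2^{i\alpha/2}|\varphi^{(i)}|$ within $\ell^\infty$-distance $3R$ of $Q$ is at most $C\sqrt{\log(2^iR)}+\xi_Q$, where the variables $\xi_Q\ge0$ have Gaussian tails and a finite range of dependence. Both the tails and the range, measured in cubes, are uniform in $i$ and $R$.

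A path from $0$ of at most $3KRn$ steps is covered by a connected set of $n_i:=\lceil CKn2^{-i}\rceil\ge\sqrt n$ cubes containing the origin. There are at most $C^{n_i}$ such sets. For each of them, H\"older's inequality gives $\EE\exp\sum_Q\xi_Q\le C^{n_i}$. Hence, outside an event of probability $\exp(-n_i)$, all of them satisfy $\sum_Q\xi_Q\le Cn_i$.

A cube contains at most $2^i$ of the points $x_j$. By the Borel--Cantelli lemma, a.s.\ for large $n$,
$$
\sum_{j<n}\mathcal M(x_j)\le n+C\sum_{2^i\le\sqrt n}2^in_i2^{-i\alpha/2}\sqrt{\log(2^iR)}\le CKn\sqrt{\log R}.
$$
This proves the lemma. \qed

\end{document}
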